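\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bu}{\boldsymbol u}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newtheorem{Theorem}{Theorem}
\newtheorem{lema}{Lemma}
\newcounter{remark}
\newenvironment{remark}{\refstepcounter{remark}\par\medskip\noindent{\bf Remark\ \theremark}\ }{\par\medskip}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\title{Optimal bounds for approximations of reachable sets of nonlinear systems based on piecewise constant controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we determine how much of the reachable set of a nonlinear control system is lost when the controls are held constant on a time mesh of size $h$. For convex velocity sets, a bound $O(h)$ in the Hausdorff distance is classical. Better bounds have required additional structure, such as linearity, strong convexity or commuting vector fields. We prove that the error is $O(h^2)$ for every system that has convex velocity sets and is $C^{1,1}$ in the state. Nothing is assumed about Lie brackets or about the regularity of the controls, and the exponent is optimal. Without any convexity, the same order holds for the optimal value of a semiconcave cost. It follows that the set-valued midpoint method, and the dynamic programming scheme built on it, are of second order in time, although their local errors only account for first order.
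\end{abstract}

\section{Introduction}

Many numerical methods for controlled differential equations start by holding the control constant on the intervals of a time mesh. This is the case in direct transcription, in mixed-integer control, in set-valued integration and in the semi-Lagrangian approximation of Hamilton-Jacobi-Bellman (HJB) equations, see \cite{Bardi}. The price of this restriction is measured by the Hausdorff distance between two sets: the states that can be reached at a given time with measurable controls, and those that can be reached with piecewise constant ones.

For convex velocity sets and a mesh of size $h$ this distance is $O(h)$, see \cite{DF}. Veliov obtained second order approximations for strongly convex differential inclusions \cite{V89} and for linear systems \cite{V92}. For control-affine systems whose controlled vector fields commute, he proved in \cite{V97}, with suitable finite dimensional families of controls, a bound $O(h^2)$ for optimal values and for convex reachable sets, and a bound $O(h^{3/2})$ for nonconvex reachable sets. Bounds beyond first order for piecewise constant controls, again under structural conditions, are given in \cite{V10}. These works leave the general case open. To our knowledge, no order larger than one was known for a general smooth system with noncommuting fields.

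The difficulty is that, within a single step, a measurable control can move the state a distance of order $h^2$ along a Lie bracket, and a constant control cannot follow it. An analysis that adds up local errors therefore stops at $O(h)$. For this reason, the higher order schemes of \cite{GK} take iterated integrals of the control as new parameters. One then has to describe the set of their possible values, which has been done in special cases \cite{KV}.

We prove that no new parameters are needed to reach second order. If the dynamics is $C^{1,1}$ in the state and the velocity sets are convex, piecewise constant controls approximate the reachable set with error $O(h^2)$ on every mesh (Theorem \ref{th:reach}). The exponent cannot be improved. If the velocity sets are not convex, the same bound holds once we allow a bounded number of switchings outside the mesh (Theorem \ref{th:splice}). For optimal values of semiconcave costs it holds with no such switchings (Theorem \ref{th:value}).

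The starting point is an idea of de Frutos and Novo \cite{dFN}, who develop an argument from \cite[Chapter VI]{Bardi}. To avoid accumulating an interpolation error at each time step, they regard the numerical solution as the minimum of a discrete functional over control sequences. They then insert in that functional the samples $u(t_0),u(t_1),\ldots$ of a continuous-time control and compare complete trajectories. Their bound is of first order and contains the oscillation of $u$ over a step; see \cite{AM} for finite horizon problems. We apply the same idea to the error made along Lie brackets. Since any sequence is a valid competitor, we are free to sample $u$ at instants $\tau_j=t_j+O(h)$ that depend on $u$. Up to $O(h^2)$, the final error is then determined by the endpoint of a path of quadrature errors and by the signed areas that this path encloses. The main new step, Theorem \ref{th:nodes}, shows that a small change of time can offset the area produced by sampling.

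Several other ingredients come from elsewhere. Lemma \ref{le:round} is the rounding argument of B\'ar\'any and Grinberg \cite{BG}, randomized as in balanced sampling \cite{DT}. Changes of time are classical variations in second order optimality conditions \cite{AG}, and ours is generated by the linear feedback used to steer a covariance matrix \cite{CGP}. Treating one direction at a time is standard for linear systems \cite{V92}. Finally, we join trajectories by means of a theorem of Stromquist and Woodall \cite{SW}, in the spirit of Burago's argument for periodic metrics \cite{Bu}.

Section 2 fixes the setting and collects two auxiliary lemmas. Section 3 begins with the choice of the sampling instants. This is applied to reachable sets in Subsection 3.1, and to semidiscrete and fully discrete dynamic programming in Subsection 3.2.

\section{Model problem and preliminary results}

Let $U$ be a compact metric space and let $\mathbb U$ be the set of Borel maps $u:[0,T]\to U$. We consider the system
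\begin{equation}\label{sys}
\dot y(t)=f(y(t),u(t)),\quad 0<t<T,\qquad y(0)=y_0\in\R^n.
\end{equation}
We write $|\cdot|$ for the Euclidean norm of vectors and the operator norm of matrices and linear maps. The first of the following hypotheses is in force throughout. The second is used only where stated.
\begin{itemize}
\item The map $f:\R^n\times U\to\R^n$ is continuous, it is differentiable in $y$, and for all $y,\tilde y\in\R^n$ and $u\in U$
\begin{equation}\label{hyp}
\begin{gathered}
|f(y,u)|\le M,\qquad |D_yf(y,u)|\le M,\\
|D_yf(y,u)-D_yf(\tilde y,u)|\le M|y-\tilde y|.
\end{gathered}
\end{equation}
\item (CA) The set $f(y,U)$ is convex for every $y\in\R^n$.
\end{itemize}
Condition (CA) holds for every control-affine system with a convex control set. If the bounds \eqref{hyp} are only local and the trajectories stay in a bounded set, we may multiply $f$ by a scalar cutoff, which preserves (CA). Time dependence and running costs with the regularity \eqref{hyp} are included by adding state variables.

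Let $0=t_0<\dots<t_N=T$ be any mesh, $h_j=t_j-t_{j-1}$ and $h=\max_jh_j$. We identify $\bu=(u_1,\ldots,u_N)\in U^N$ with the control equal to $u_j$ on $[t_{j-1},t_j)$. Denoting by $y(\cdot\,;u)$ the solution of \eqref{sys}, we set
$$
R=\{y(T;u): u\in\mathbb U\},\qquad R_h=\{y(T;\bu):\bu\in U^N\}\subset R.
$$
The letter $C$, and the constants implied by $O(\cdot)$, depend only on $n$, $M$ and $T$.

To obtain a computable set we use the explicit midpoint rule,
\begin{equation}\label{rk}
\hat y_j=\Psi_j(\hat y_{j-1},u_j),\quad \hat y_0=y_0,\qquad
\Psi_j(y,u)=y+h_jf\Big(y+\frac{h_j}2f(y,u),u\Big),
\end{equation}
and put $\hat R_h=\{\hat y_N:\bu\in U^N\}$. By \eqref{hyp}, both $\Psi_j(y,u)$ and the exact flow with constant control $u$ over a time $h_j$ are equal to
\begin{equation}\label{taylor}
y+h_jf(y,u)+\frac{h_j^2}{2}D_yf(y,u)f(y,u)+O(h_j^3).
\end{equation}
Moreover, $y\mapsto\Psi_j(y,u)-y$ has Lipschitz constant at most $Ch_j$. Hence
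\begin{equation}\label{rk_err}
|\hat y_N-y(T;\bu)|\le Ch^2,\qquad \bu\in U^N.
\end{equation}
The general bound available for the Hausdorff distance $d_H$ follows from \cite{DF}. We quote it only for comparison.

\begin{Theorem}\label{th:old}
If {\rm(CA)} holds, then $d_H(R,R_h)\le Ch$.
\end{Theorem}

This bound cannot be improved one step at a time. Take $\dot y=(u_1,u_2,y_1u_2-y_2u_1)$, starting at the origin, with $U$ the unit disc. A circle of length $h$ in the first two variables leads in time $h$ to $(0,0,h^2/(2\pi))$, whereas constant controls keep $y_3=0$.

We now collect the tools for a global argument. For a right continuous function $F$ of bounded variation we write $\overline F(t)=(F(t-)+F(t))/2$. With this notation the product rule reads
\begin{equation}\label{product}
F(t)G(t)-F(0)G(0)=\int_{(0,t]}\big(dF\,\overline G+\overline F\,dG\big).
\end{equation}

\begin{lema}\label{le:round}
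Let $W:[0,T]\to\R^D$ be a Borel map with $|W|\le1$, and let $\mu_1,\ldots,\mu_N$ be probability measures on $[0,T]$. There exist random variables $\tau_1,\ldots,\tau_N$ such that $\tau_j$ has law $\mu_j$ and, almost surely,
$$
\Big|\sum_{j=1}^lh_j\Big(W(\tau_j)-\int W\,d\mu_j\Big)\Big|\le(2D+2)h,\qquad l=1,\ldots,N.
$$
\end{lema}
\begin{proof}
Split $[0,T]$ into finitely many Borel sets $F_i$, and choose vectors $w_i$ with $|w_i|\le1$, so that $|W-w_i|\le1/N$ on $F_i$. The rows of the matrix $\pi^0_{ji}=\mu_j(F_i)$ are probability vectors. We call such a row undecided if it has at least two positive entries.

We construct random matrices $\pi^1,\ldots,\pi^N$ whose rows are probability vectors. The matrix $\pi^l$ will agree with $\pi^0$ in the rows $j>l$, have at most $D$ undecided rows among the first $l$, and satisfy
\begin{equation}\label{balance}
\sum_{j=1}^lh_j\sum_i(\pi^l_{ji}-\pi^0_{ji})w_i=0,\qquad \E\,\pi^l=\pi^0.
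\end{equation}
Start from $\pi^{l-1}$. If $D+1$ of the first $l$ rows are undecided, select in each of them two positive entries, with indices $i(j)\ne i'(j)$. The $D+1$ vectors $h_j(w_{i(j)}-w_{i'(j)})$ satisfy a nontrivial linear relation, with coefficients $c_j$. In each of these rows, add $sc_j$ to the first selected entry and subtract it from the second. The entries stay nonnegative exactly for $s$ in a bounded interval $[s_-,s_+]$ with $s_-<0<s_+$. We choose $s\in\{s_-,s_+\}$ at random with mean zero. This move preserves \eqref{balance}, annihilates a positive entry and changes no zero entry. After a bounded number of moves we obtain $\pi^l$.

Finally, draw an index $i_j$ from row $j$ of $\pi^N$, and draw $\tau_j$ from $\mu_j$ conditioned on $F_{i_j}$. Since $\E\,\pi^N=\pi^0$, the law of $\tau_j$ is $\mu_j$. Only undecided rows are ever modified, so
$$
\sum_{j=1}^lh_j\Big(w_{i_j}-\sum_i\pi^l_{ji}w_i\Big)
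$$
has at most $D$ nonzero terms, each of norm at most $2h$. By \eqref{balance} we can replace $\pi^l$ by $\pi^0$ in this sum. Passing from the vectors $w_i$ to $W$ adds at most $2h$.
\end{proof}

\begin{lema}\label{le:cut}
Let $\varphi\in L^1(0,T;\R^r)$ and let $\theta_0,\ldots,\theta_n\ge0$ have sum one. Then $[0,T]$ can be cut at no more than $4rn$ points, and the resulting intervals can be grouped into sets $E_0,\ldots,E_n$, in such a way that
$$
\int_{E_i}\varphi\,dt=\theta_i\int_0^T\varphi\,dt,\qquad i=0,\ldots,n.
$$
\end{lema}
\begin{proof}
We use the following theorem from \cite{SW}: given $q$ nonatomic probability measures on an interval and $\theta\in[0,1]$, there is a union of at most $q$ intervals that has measure $\theta$ for all of them. Apply it, with $\theta=\theta_0$, to the nonzero positive and negative parts of the components of $\varphi$, normalized. This gives $E_0$ with at most $4r$ cuts. Now place the remaining intervals end to end and repeat with $\theta=\theta_1/(\theta_1+\dots+\theta_n)$, and so on, omitting zero weights. At most $n$ applications are needed.
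\end{proof}

\section{Optimal error bounds for piecewise constant controls}

All our bounds rest on a statement about quadrature rules with prescribed weights. Fix a Borel map $W:[0,T]\to\R^D$ with $|W|\le1$, and write $a\wedge b=ab^\top-ba^\top$. For a finite signed measure $\nu$ on $(0,T]$ we define
\begin{gather*}
Z_\nu(t)=\int_{(0,t]}W\,d\nu,\qquad \|\nu\|=\sup_{0\le t\le T}|Z_\nu(t)|,\\
\A(\nu)=\int_{(0,T]}\overline Z_\nu\wedge dZ_\nu=\iint_{s<t}W(s)\wedge W(t)\,d\nu(s)\,d\nu(t).
\end{gather*}
The two expressions for $\A$ agree because $W(t)\wedge W(t)=0$. The entries of $\A(\nu)$ are twice the signed areas swept by the plane projections of $Z_\nu$. A bounded function $\sigma$ is identified with the measure $\sigma\,dt$. To nodes $0<\tau_1<\dots<\tau_N<T$ we associate the error measure
\begin{equation}\label{nu}
\nu_\tau=\sum_{j=1}^Nh_j\delta_{\tau_j}-dt.
\end{equation}
Lemma \ref{le:round} provides nodes for which $\|\nu_\tau\|$ is of order $h$, but their area may be of order $h$ as well. The next theorem gains one order in any prescribed direction.

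\begin{Theorem}\label{th:nodes}
There is a constant $K$, depending only on $D$, with the following property. For every $\ell\in\R^D$ and every linear form $\omega$ on the $D\times D$ matrices there exist nodes such that
\begin{equation}\label{nodes}
\|\nu_\tau\|\le Kh,\qquad \ell\cdot Z_{\nu_\tau}(T)+\omega(\A(\nu_\tau))\le K|\omega|h^2.
\end{equation}
\end{Theorem}
\begin{proof}
Let $c=(2D+4)h$ and let $\mathcal B$ be the set of Borel maps $b:[0,T]\to\R^D$ such that
\begin{equation}\label{setB}
|b(t)|\le4c,\qquad \Big|\int_0^t(bW^\top+Wb^\top)\,ds\Big|\le c^2,\qquad 0\le t\le T.
\end{equation}
We define the finite number
$$
\Gamma=\sup_{b\in\mathcal B}\ \omega\Big(\int_0^Tb\wedge W\,dt\Big).
$$
We will not need to estimate $\Gamma$. We show that a change of time gains almost $\Gamma$, and that sampling afterwards loses at most $\Gamma$.

\smallskip
{\it Step 1. The change of time.} Since $\mathcal B=-\mathcal B$, there is $b\in\mathcal B$ with
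$$
\omega\Big(\int_0^Tb\wedge W\,dt\Big)\le-\Gamma+|\omega|h^2.
$$
Let $\lambda=\sqrt{32D}\,c$ and
$$
Q(t)=\lambda^2I+\int_0^t(bW^\top+Wb^\top)\,ds.
$$
By \eqref{setB}, the eigenvalues of the symmetric matrix $Q(t)$ lie in $[\lambda^2/2,2\lambda^2]$. Let $P$ solve the linear matrix equation
$$
\dot P=HP,\quad P(0)=\lambda I,\qquad H=Wb^\top Q^{-1}.
$$
Both $PP^\top$ and $Q$ solve $\dot X=HX+XH^\top$ with $X(0)=\lambda^2I$. Therefore $PP^\top=Q$, which gives $|P|^2=|Q|\le2\lambda^2$ and $|Q^{-1}P|^2=|Q^{-1}|\le2/\lambda^2$.

Let $\zeta_1,\ldots,\zeta_D$ be the columns of $\sqrt D\,P$ and let $\sigma_i=b^\top Q^{-1}\zeta_i$. Then
\begin{equation}\label{zeta}
\dot\zeta_i=\sigma_iW,\qquad |\zeta_i|\le\sqrt{2D}\,\lambda=8Dc,\qquad |\sigma_i|\le\frac{4c\sqrt{2D}}{\lambda}=1.
\end{equation}
Furthermore $D^{-1}\sum_i\sigma_i\zeta_i=PP^\top Q^{-1}b=b$, so that
$$
\frac1D\sum_{i=1}^D\int_0^T\zeta_i\wedge\dot\zeta_i\,dt=\int_0^Tb\wedge W\,dt.
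$$
We can thus fix an index $i$ with $\omega(\int_0^T\zeta_i\wedge\dot\zeta_i\,dt)\le-\Gamma+|\omega|h^2$.

Choose $t^*$ such that $\int_0^{t^*}\sigma_i\,dt=\frac12\int_0^T\sigma_i\,dt$. Put $\sigma=\sigma_i$ on $[0,t^*]$ and $\sigma=-\sigma_i$ on $(t^*,T]$, so that $\sigma$ has integral zero. Since $Z_{\sigma_i}=\zeta_i-\zeta_i(0)$, we have
\begin{align*}
\A(\sigma)={}&\int_0^T\zeta_i\wedge\dot\zeta_i\,dt-\zeta_i(0)\wedge\zeta_i(T)\\
&-2\big(\zeta_i(t^*)-\zeta_i(0)\big)\wedge\big(\zeta_i(T)-\zeta_i(t^*)\big).
\end{align*}
Replacing $\sigma$ by $-\sigma$ changes the sign of $Z_\sigma$ and leaves $\A(\sigma)$ unchanged. Doing so if necessary, and using \eqref{zeta}, we arrive at
\begin{equation}\label{step1}
\begin{gathered}
|\sigma|\le1,\qquad \int_0^T\sigma\,dt=0,\qquad \|\sigma\|\le32Dc,\\
\ell\cdot Z_\sigma(T)\le0,\qquad \omega(\A(\sigma))\le-\Gamma+K_1|\omega|h^2,
\end{gathered}
\end{equation}
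where $K_1$ depends only on $D$.

\smallskip
{\it Step 2. Sampling.} The density $1+\sigma$ is nonnegative and has integral $T$. Choose $0=s_0<\dots<s_N=T$ so that its integral over $(s_{j-1},s_j)$ is $h_j$. Let $\mu_j$ be the restriction of $h_j^{-1}(1+\sigma)\,dt$ to this interval, and let $\tau_j$ be given by Lemma \ref{le:round}. Almost surely $s_{j-1}<\tau_j<s_j$ for all $j$. Consider the random measure
$$
\eta=\sum_{j=1}^Nh_j\delta_{\tau_j}-(1+\sigma)\,dt,
$$
and let $|\eta|$ be its total variation measure. Lemma \ref{le:round} bounds $Z_\eta$ at the points $s_j$, and $Z_\eta$ varies by at most $2h$ between two consecutive ones. Hence
\begin{equation}\label{eta}
\|\eta\|\le c\ \ \hbox{a.s.},\qquad \E\,\eta=0,\qquad \E\,|\eta|=2(1+\sigma)\,dt\le4\,dt.
\end{equation}
It follows that the vector measure $F\mapsto\E\int_F\overline Z_\eta\,d\eta$ has a density $\tilde b$ with respect to Lebesgue measure, and that $|\tilde b|\le4c$. Since $W$ is deterministic and $dZ_\eta=W\,d\eta$, the product rule \eqref{product} gives
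$$
\int_0^t(\tilde bW^\top+W\tilde b^\top)\,ds=\E\big[Z_\eta(t)Z_\eta(t)^\top\big].
$$
The right-hand side has norm at most $c^2$. Thus $\tilde b\in\mathcal B$, and
\begin{equation}\label{step2}
\E\,\omega(\A(\eta))=\omega\Big(\int_0^T\tilde b\wedge W\,dt\Big)\le\Gamma.
\end{equation}

\smallskip
{\it Step 3. Conclusion.} We have $\nu_\tau=\sigma+\eta$, so $\|\nu_\tau\|\le(32D+1)c$ almost surely. The vector $Z_\eta(T)$ and the cross terms of the quadratic expression $\A(\sigma+\eta)$ are integrals of bounded deterministic functions against $\eta$. By \eqref{eta} they have mean zero. Adding \eqref{step1} and \eqref{step2} we obtain
$$
\E\big[\ell\cdot Z_{\nu_\tau}(T)+\omega(\A(\nu_\tau))\big]\le K_1|\omega|h^2.
$$
Therefore \eqref{nodes} holds with positive probability for $K=\max\{K_1,(32D+1)(2D+4)\}$.
\end{proof}

We return to the control system. Fix any $u\in\mathbb U$, with trajectory $y$, and let $\Phi$ solve $\dot\Phi=D_yf(y(t),u(t))\Phi$, $\Phi(0)=I$. The matrices $\Phi$ and $\Phi^{-1}$ are bounded by $C$ and are Lipschitz in $t$ with constant $C$. We set
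$$
a(t)=\Phi(t)^{-1}f(y(t),u(t)),\qquad B(t)=\Phi(t)^{-1}D_yf(y(t),u(t))\Phi(t),
$$
and from now on we take
$$
W=\kappa^{-1}(1,a,B)\in\R^D,\qquad D=1+n+n^2,
$$
where $\kappa=\kappa(n,M,T)$ is such that $|W|\le1$. We call the nodes {\it admissible} if $\|\nu_\tau\|\le Kh$, with $K$ the constant of Theorem \ref{th:nodes}. The sampled control and its trajectory are
$$
\bu^\tau=(u(\tau_1),\ldots,u(\tau_N)),\qquad x^\tau=y(\cdot\,;\bu^\tau).
$$
We also introduce
$$
G^\tau(t)=\int_0^t\Phi^{-1}\big[D_yf(x^\tau,\bu^\tau)-D_yf(y,u)\big]\Phi\,ds.
$$

\begin{lema}\label{le:exp}
For all admissible nodes
\begin{equation}\label{first}
|x^\tau(t)-y(t)|+|G^\tau(t)|\le Ch,\qquad 0\le t\le T.
\end{equation}
Moreover, there are linear maps $L_1$, $L_2$ of norm at most $C$, independent of the nodes, such that for all admissible nodes
\begin{equation}\label{second}
x^\tau(T)-y(T)=L_1Z_{\nu_\tau}(T)+L_2\A(\nu_\tau)+O(h^2).
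\end{equation}
\end{lema}
\begin{proof}
We omit the index $\tau$ and write $\alpha(t)=\int_{(0,t]}a\,d\nu$ and $\beta(t)=\int_{(0,t]}B\,d\nu$. Since $\nu((0,\tau_j])=t_j-\tau_j$, admissibility gives
\begin{equation}\label{small}
|t_j-\tau_j|+|\alpha(t)|+|\beta(t)|\le Ch.
\end{equation}
Let $X$ be the right continuous step function that starts at $y_0$ and jumps from $x(t_{j-1})$ to $x(t_j)$ at time $\tau_j$. Put $e=\Phi^{-1}(X-y)$. Then $e(0)=0$ and $\Phi(T)e(T)=x(T)-y(T)$. Between nodes $X$ is constant, so that almost everywhere
\begin{equation}\label{between}
\dot e=-(a+Be).
\end{equation}
At $\tau_j$, write $e^-=e(\tau_j-)$ and $\Delta e=e(\tau_j)-e^-$. The point $x(t_j)$ is given by \eqref{taylor} with control $u(\tau_j)$ and starting point $x(t_{j-1})=y(\tau_j)+\Phi(\tau_j)e^-$. In particular,
\begin{equation}\label{jump}
\Delta e=h_ja(\tau_j)+O(h_j|e^-|+h_j^2).
\end{equation}
From \eqref{small}, \eqref{between} and \eqref{jump} we get
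$$
|e(t)|\le Ch+C\int_{(0,t]}|e(s-)|\,d|\nu|(s).
$$
The measure $|\nu|$ has mass $2T$, so Gronwall's lemma for measures yields $|e|\le Ch$. Thus $x(t_j)-y(\tau_j)=O(h)$. Both trajectories are Lipschitz in time, and the bound for $x-y$ in \eqref{first} follows from \eqref{small}. Consequently
$$
\Phi(s)^{-1}D_yf(x(s),u(\tau_j))\Phi(s)=B(\tau_j)+O(h),\qquad t_{j-1}\le s<t_j.
$$
This gives $G(t_j)=\beta(\tau_j)+O(h)=O(h)$. Since $G$ is Lipschitz, \eqref{first} is proved.

Knowing that $e=O(h)$, we expand \eqref{taylor} one order further. With $a$, $B$ and $\overline e$ evaluated at $\tau_j$,
$$
\Delta e=h_j(a+Be^-)+\frac{h_j^2}{2}Ba+O(h_jh^2)=h_j(a+B\overline e)+O(h_jh^2),
$$
because $\overline e=e^-+h_ja/2+O(h^2)$ by \eqref{jump}. Together with \eqref{between}, this shows that, uniformly in $t$,
\begin{equation}\label{decomp}
e(t)=\alpha(t)+\rho(t)+O(h^2),\qquad \rho(t)=\int_{(0,t]}d\beta\,\overline e.
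\end{equation}
The total variation of $\beta$ is at most $C$, and so that of $\rho$ is at most $Ch$. Inserting \eqref{decomp} in the definition of $\rho$, and integrating over $(0,T]$, we find
$$
\rho(T)=\int d\beta\,\overline\alpha+\int d\beta\,\overline\rho+O(h^2).
$$
By \eqref{product} and \eqref{small},
\begin{gather*}
\int d\beta\,\overline\rho=\beta(T)\rho(T)-\int\overline\beta\,d\rho=O(h^2),\\
\int(d\beta\,\overline\alpha+\overline\beta\,d\alpha)=\beta(T)\alpha(T)=O(h^2).
\end{gather*}
We conclude that
$$
e(T)=\alpha(T)+\frac12\int(d\beta\,\overline\alpha-\overline\beta\,d\alpha)+O(h^2).
$$
The vector $\alpha(T)$ consists of $n$ components of $\kappa Z_\nu(T)$. The $i$-th component of the integral is $\sum_l\int(\overline\alpha_l\,d\beta_{il}-\overline\beta_{il}\,d\alpha_l)$, a sum of $n$ entries of $\kappa^2\A(\nu)$. Multiplying by $\Phi(T)$ we obtain \eqref{second}.
\end{proof}

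\begin{Theorem}\label{th:weak}
Let $u\in\mathbb U$ have trajectory $y$. For every $p\in\R^n$ there exist admissible nodes such that
\begin{equation}\label{direction}
p\cdot(x^\tau(T)-y(T))\le C|p|h^2.
\end{equation}
Moreover, there exist $n+1$ admissible choices of nodes, with trajectories $x^0,\ldots,x^n$, and weights $\theta_i\ge0$ with sum one, such that
\begin{equation}\label{mix}
\Big|\sum_{i=0}^n\theta_ix^i(T)-y(T)\Big|\le Ch^2.
\end{equation}
\end{Theorem}
\begin{proof}
To get \eqref{direction}, apply Theorem \ref{th:nodes} with $\ell=L_1^\top p$ and $\omega(\cdot)=p\cdot L_2(\cdot)$, and use \eqref{second}.

Let $S$ be the set of the vectors $x^\tau(T)-y(T)$ for all admissible nodes, and let $p$ be the point of least norm in its closed convex hull. Then $p\cdot\xi\ge|p|^2$ for all $\xi\in S$, and \eqref{direction} gives $|p|\le Ch^2$. The convex hull of $S$ therefore contains a point of norm at most $(C+1)h^2$. By Carath\'eodory's theorem, this point is a convex combination of $n+1$ elements of $S$.
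\end{proof}

We use Theorem \ref{th:weak} in two ways. For reachable sets, the average in \eqref{mix} has to be realized by a single trajectory. For semiconcave costs, one direction $p$ in \eqref{direction} is enough.

\subsection{Error analysis for the reachable set}

The first result needs no convexity.

\begin{Theorem}\label{th:splice}
For every $u\in\mathbb U$, with trajectory $y$, there is a piecewise constant control $u^\sharp$ with at most $4n^2(n+1)$ switching times outside the mesh whose trajectory $z$ satisfies
$$
\max_{0\le t\le T}|z(t)-y(t)|\le Ch,\qquad |z(T)-y(T)|\le Ch^2.
$$
\end{Theorem}
\begin{proof}
Take $x^i$ and $\theta_i$ from \eqref{mix}. Let $\bu^i$ and $G^i$ be the corresponding controls and matrices, and put $\varepsilon^i=\Phi^{-1}(x^i-y)$. We apply Lemma \ref{le:cut} to $\varphi=(\dot\varepsilon^0,\ldots,\dot\varepsilon^n)$, with $r=n(n+1)$, and define $u^\sharp=\bu^i$ on $E_i$. This control switches only at mesh points and at the cuts, of which there are at most $4n^2(n+1)$.

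Let $[s,s']$ be one of the intervals determined by the cuts, belonging to $E_i$. There $z$ and $x^i$ solve the same equation. If $z(s)-y(s)=O(h)$, then \eqref{first} and Gronwall's lemma show that $z-x^i$ and $z-y$ are $O(h)$ on $[s,s']$. The number of intervals is bounded in terms of $n$, so by induction these bounds hold on all of them.

On $[s,s']$ the function $d=\Phi^{-1}(z-x^i)$ satisfies, by \eqref{hyp},
$$
\dot d=\dot G^id+O(|d|^2).
$$
Both $d$ and $\dot d$ are $O(h)$, and so is $G^i$ by \eqref{first}. Integration by parts gives
$$
d(s')-d(s)=\big[G^id\big]_s^{s'}-\int_s^{s'}G^i\dot d\,dt+O(h^2)=O(h^2).
$$
Now $\Phi^{-1}(z-y)=\varepsilon^i+d$ on $[s,s']$. Adding the increments of this function over all the intervals, we get
\begin{align*}
\Phi(T)^{-1}(z(T)-y(T))&=\sum_{i=0}^n\int_{E_i}\dot\varepsilon^i\,dt+O(h^2)\\
&=\sum_{i=0}^n\theta_i\varepsilon^i(T)+O(h^2),
\end{align*}
which is $O(h^2)$ by \eqref{mix}.
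\end{proof}

Under (CA) the additional switchings can be removed, and we obtain our main result.

\begin{Theorem}\label{th:reach}
Assume \eqref{hyp} and {\rm(CA)}. There is a constant $C=C(n,M,T)$ such that, for every mesh and every $y_0\in\R^n$,
$$
d_H(R,R_h)\le Ch^2,\qquad d_H(R,\hat R_h)\le Ch^2.
$$
\end{Theorem}
\begin{proof}
Given $u\in\mathbb U$, let $u^\sharp$ and $z$ be as in Theorem \ref{th:splice}. If $u^\sharp$ is constant on $(t_{j-1},t_j)$, let $u_j$ be its value. Otherwise we call the step exceptional, and use (CA) to choose $u_j\in U$ with
$$
h_jf(z(t_{j-1}),u_j)=\int_{t_{j-1}}^{t_j}f(z(t_{j-1}),u^\sharp(s))\,ds.
$$
Starting from $z(t_{j-1})$, the controls $u_j$ and $u^\sharp$ both lead at time $t_j$ to within $M^2h^2/2$ of $z(t_{j-1})+h_jf(z(t_{j-1}),u_j)$. The trajectory $x$ of $\bu=(u_1,\ldots,u_N)$ therefore satisfies
$$
|x(t_j)-z(t_j)|\le e^{Mh_j}|x(t_{j-1})-z(t_{j-1})|+\epsilon_j,
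$$
where $\epsilon_j=M^2h^2$ in the exceptional steps and $\epsilon_j=0$ in the others. There are at most $4n^2(n+1)$ exceptional steps. Hence $|x(T)-z(T)|\le Ch^2$, and so $|x(T)-y(T)|\le Ch^2$. Since $R_h\subset R$, the first bound follows. The second is then a consequence of \eqref{rk_err}.
\end{proof}

\begin{remark}
The exponent is optimal, whatever the mesh. Let $T=1$, let $U$ be the unit disc, and start at the origin with
$$
\dot y_1=1,\qquad \dot y_2=u_1\cos y_1+u_2\sin y_1.
$$
The largest value of $y_2$ is $1$ on $R$ and $\sum_j2\sin(h_j/2)$ on $R_h$. Therefore
$$
d_H(R,R_h)\ge\sum_{j=1}^N\big(h_j-2\sin(h_j/2)\big)\ge\frac1{25}\sum_{j=1}^Nh_j^3\ge\frac1{25N^2}.
$$
\end{remark}

\begin{remark}
Neither hypothesis of Theorem \ref{th:reach} can be dropped. Take a uniform mesh and start at the origin. For $\dot y=u\in\{0,1\}$, where (CA) fails, $d_H(R,R_h)=h/2$. For
$$
\dot y_1=1,\qquad \dot y_2=u\,\frac{h}{2\pi}\sin\frac{2\pi y_1}{h},\qquad |u|\le1,
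$$
piecewise constant controls give $y_2(T)=0$, while measurable ones reach $Th/\pi^2$. Thus no bound better than $O(h)$ can depend only on the bounds for $f$ and $D_yf$.
\end{remark}

\subsection{Error analysis for the dynamic programming approximations}

Let $\psi:\R^n\to\R$ be Lipschitz with constant $L_\psi$, and let
$$
v(y_0)=\inf_{u\in\mathbb U}\psi(y(T;u)).
$$
This is the value at $t=0$ of the viscosity solution of the HJB equation
$$
-\partial_tV+\max_{u\in U}\{-f(y,u)\cdot\nabla V\}=0,\qquad V(T,\cdot)=\psi,
$$
see \cite[Chapter III]{Bardi}. In general $v$ is not differentiable. We consider the semidiscrete scheme
\begin{equation}\label{semi}
v_h^{j-1}(y)=\min_{u\in U}v_h^j(\Psi_j(y,u)),\qquad v_h^N=\psi,
\end{equation}
which uses a single control value in each step. By backward induction, its solution is the minimum of a discrete functional:
\begin{equation}\label{char}
v_h^0(y_0)=\min_{\bu\in U^N}\psi(\hat y_N),
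\end{equation}
with $\hat y_N$ given by \eqref{rk}.

\begin{Theorem}\label{th:value}
Assume \eqref{hyp} and one of the following conditions:
\begin{itemize}
\item[\rm(i)] {\rm(CA)} holds, in which case we set $C_\psi=0$;
\item[\rm(ii)] $\psi(y)-C_\psi|y|^2/2$ is concave for some $C_\psi\ge0$.
\end{itemize}
Then, for every mesh and every $y_0\in\R^n$,
\begin{gather}
0\le\min_{\bu\in U^N}\psi(y(T;\bu))-v(y_0)\le C(L_\psi+C_\psi)h^2,\label{gap}\\
|v(y_0)-v_h^0(y_0)|\le C(L_\psi+C_\psi)h^2.\label{semi_err}
\end{gather}
\end{Theorem}
\begin{proof}
The lower bound in \eqref{gap} holds because $R_h\subset R$. In case (i) the upper bound follows from Theorem \ref{th:reach}. In case (ii), take any $u\in\mathbb U$, with trajectory $y$. By semiconcavity there is $p$, with $|p|\le L_\psi$, such that
$$
\psi(\xi)\le\psi(y(T))+p\cdot(\xi-y(T))+\frac{C_\psi}{2}|\xi-y(T)|^2,\qquad\xi\in\R^n.
$$
Choose admissible nodes satisfying \eqref{direction} for this $p$, and take $\xi=x^\tau(T)$. By \eqref{first},
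$$
\psi(x^\tau(T))\le\psi(y(T))+C(L_\psi+C_\psi)h^2.
$$
Taking the infimum over $u$ proves \eqref{gap}. Finally, \eqref{semi_err} follows from \eqref{gap}, \eqref{char} and \eqref{rk_err}.
\end{proof}

\begin{remark}
Under semiconcavity assumptions, the classical order of dynamic programming with Euler steps is one \cite{CDI}. The higher order estimates of \cite{FF} and \cite{DHV} require additional conditions on the system or on the optimal control. Theorem \ref{th:value} allows singular arcs, chattering and problems with no optimal control. In case (ii) the set $U$ may be finite. Then $v$ is also the value of the relaxed problem, and \eqref{gap} says that the integrality gap of a mixed-integer control problem without state or terminal constraints is $O(h^2)$. The bound given by sum-up rounding is $O(h)$, see \cite{SBD}.
\end{remark}

We finish by discretizing in space. Take a locally finite triangulation of $\R^n$ by simplices of diameter at most $k$, and let $I_k$ be the piecewise affine interpolation operator. At the vertices $\xi$ we set
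\begin{equation}\label{fully}
v_{h,k}^{j-1}(\xi)=\min_{u\in U}\,(I_kv_{h,k}^j)(\Psi_j(\xi,u)),\qquad v_{h,k}^N(\xi)=\psi(\xi).
\end{equation}
As in \cite{dFN}, we make the interpolation part of a discrete control problem. We do this by reading it as a random transition, following \cite{KD}.

\begin{Theorem}\label{th:fully}
Under the assumptions of Theorem \ref{th:value}, for a uniform time mesh and every vertex $y_0$,
$$
|v(y_0)-v_{h,k}^0(y_0)|\le C(L_\psi+C_\psi)h^2+CL_\psi\frac{k}{\sqrt h}.
$$
\end{Theorem}
\begin{proof}
A policy assigns a control to each step and each vertex. Given a policy, define a Markov chain with $Y_0=y_0$ as follows. If $u_j$ is the control assigned to $Y_{j-1}$ in step $j$, then $Y_j$ is a vertex of a simplex containing $\Psi_j(Y_{j-1},u_j)$, drawn with probabilities equal to the barycentric coordinates of that point. Backward induction in \eqref{fully} shows that $v_{h,k}^0(y_0)$ is the minimum of $\E\,\psi(Y_N)$ over all policies.

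For any policy,
$$
m_j=\sum_{i=1}^j\big(Y_i-\Psi_i(Y_{i-1},u_i)\big)
$$
is a martingale with increments of norm at most $k$. Let $\hat y_j$ solve \eqref{rk} for the random sequence of controls used by the chain. Then
$$
|Y_j-\hat y_j|\le|m_j|+Ch\sum_{i<j}|Y_i-\hat y_i|.
$$
The discrete Gronwall lemma and Doob's inequality give
$$
\E\,|Y_N-\hat y_N|\le C\,\E\max_j|m_j|\le Ck\sqrt N.
$$
By \eqref{char}, $\psi(\hat y_N)\ge v_h^0(y_0)$ for every outcome. An optimal policy therefore yields $v_{h,k}^0(y_0)\ge v_h^0(y_0)-CL_\psi k\sqrt N$. The policy that plays a minimizing sequence of \eqref{char}, whatever the vertex, yields $v_{h,k}^0(y_0)\le v_h^0(y_0)+CL_\psi k\sqrt N$. Since $N=T/h$, the result follows from \eqref{semi_err}.
\end{proof}

\begin{remark}
With $h$ of the order of $k^{2/5}$, the monotone scheme \eqref{fully} converges with order $4/5$ in $k$ in the maximum norm. Under (CA) this holds for every Lipschitz terminal cost. The nodes $\tau_j$ appear only in the analysis: because the schemes minimize over all control sequences, it is enough to know that a good sequence exists.
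\end{remark}

\end{document}
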